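\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\T}{{\mathsf{T}}}
\newcommand{\Herm}{{\mathsf{H}}}
\newcommand{\hv}{\bm{h}}
\newcommand{\gv}{\bm{g}}
\newcommand{\xv}{\bm{x}}
\newcommand{\pv}{\bm{p}}
\newcommand{\vv}{\bm{v}}
\newcommand{\zv}{\bm{z}}
\newcommand{\xiv}{\bm{\xi}}
\newcommand{\Dm}{\bm{\Delta}}
\newcommand{\Sm}{\bm{S}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{N}_{\mathbb{C}}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\rnd}[1]{\lfloor #1\rceil}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{On the Degrees of Freedom of the Time Correlated MISO Broadcast Channel with More Users than Antennas}
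\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the broadcast channel with $m$ transmit antennas and $K$ single-antenna users, in which the transmitter knows the past channel states and predicts the current one with error variance $P^{-\alpha}$. For $K\le m+1$ we determine the whole degrees of freedom (DoF) region for every $\alpha\in[0,1]$. In particular, $m+1$ users obtain the full $m$ DoF if and only if $\alpha\ge m/(m+1)$. We also show that the formula stops at $m+1$ users. For every $K\ge m+2$, a new converse, valid for arbitrary codes, rules it out when $\alpha$ is small. Apart from eleven pairs $(m,K)$, it does so for all $\alpha<m/K$.
\end{abstract}

\section{Introduction}

A transmitter that learns a fading channel through feedback has two kinds of channel state information (CSIT): an accurate record of the past and a noisy prediction of the present. It also commonly has more users than antennas. We ask what the two kinds of CSIT are jointly worth in this situation. With $m\ge2$ antennas and $K$ users, user $k$ receives
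\begin{equation}
y_{k,t}=\hv_{k,t}^\T\xv_t+e_{k,t}
\end{equation}
at time $t$. Here $\hv_{k,t}\in\mathbb{C}^m$, the noise $e_{k,t}\sim\CN(0,1)$ is white, and $\E\|\xv_t\|^2\le P$ for all $t$. The prediction error has variance $P^{-\alpha}$.

Maddah-Ali and Tse (MAT)~\cite{MAT} treated $\alpha=0$. They gave an outer bound and attained it for $K\le m$ and for $(m,K)=(2,3)$. For two users, Kobayashi, Yang, Gesbert and Yi~\cite{KYGY} combined zero-forcing with retransmission of quantized interference and achieved $\frac{2-\alpha}{3-2\alpha}$ DoF per user. The two-user optimum $\frac{2+\alpha}{3}$ was found in~\cite{YKGY,GJ}. For all $K\le m$, de~Kerret, Gesbert, Zhang and Elia~\cite{QMAT} attained the sum DoF bound of~\cite{KYG}.

Less is known for $K>m$. Chen, Yang and Elia~\cite{CYE} extended the MAT outer bound to all $m$, $K$ and $\alpha$. For $(m,K)=(2,3)$ it gives a sum DoF of at most $\frac32+\frac{3\alpha}4$. The value $\frac32+\frac\alpha2$ was reported achievable in~\cite{Luo} and was expected to be the true one in~\cite{Zheng}. Matching schemes are known in a different model, where the current CSIT is \emph{perfect} for a fraction of the time~\cite{LH,TJS,CYE}. There the threshold $m/(m+1)$ appears in the work of Lee and Heath~\cite{LH}. Those schemes rely on the slots with perfect CSIT, and the present model has none.

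We determine the DoF region for $K=m+1$, for all $m$ and $\alpha$ (Theorem~\ref{th:region}). This contains the regions for fewer users, and hence improves the theorem of~\cite{KYGY} and its successors~\cite{YKGY,GJ,QMAT}. It is natural to conjecture the same formula for every $K$. We disprove this for every $K\ge m+2$ (Theorem~\ref{th:conv}).

The scheme generalizes the phases of~\cite{MAT} so that a symbol ends up as a \emph{sum} of pieces held by several users, as in additive secret sharing. Carrying low-order interference digits in the top power levels of a later slot adapts the auxiliary symbols of~\cite{QMAT}. The modular arithmetic on received signals is in the spirit of~\cite{NG}. The converse uses the principle of~\cite{DJ} that distant inputs rarely align at a receiver, and conditionally independent copies as in~\cite{ZY}.

We give the model, then the scheme, then the theorems and an example. The converses are proved in the Appendix. We write $[K]=\{1,\dots,K\}$, $\Gamma_c=1+\frac12+\dots+\frac1c$ and $x^+=\max\{x,0\}$. Logarithms are to base $2$. The Gaussian integer nearest to $x$ is $\rnd{x}$, and ``mod'' acts on real and imaginary parts separately.

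\section{System Model}

The state $\Sm_t$ is the $K\times m$ matrix with rows $\hv_{k,t}^\T$, and $\Sm^t=(\Sm_1,\dots,\Sm_t)$. The messages $W_1,\dots,W_K$ are uniform. The messages, the fading and the noise are mutually independent.

\begin{assumption}[time correlated fading]\label{as:fading}
We have $\Sm_t=\hat\Sm_t+\tilde\Sm_t$. The prediction $\hat\Sm_t$ has i.i.d.\ $\CN(0,1-\sigma^2)$ entries and may depend on the past in any way. Given $(\hat\Sm^t,\Sm^{t-1})$, the error $\tilde\Sm_t$ has i.i.d.\ $\CN(0,\sigma^2)$ entries. Here $\sigma^2=P^{-\alpha}$ with $\alpha\in[0,1]$.
\end{assumption}

\begin{assumption}[channel knowledge]
The input $\xv_t$ depends on the messages, $\hat\Sm^t$ and $\Sm^{t-1}$. The receivers know all states and predictions. A code may use an independent random seed known to everyone.
\end{assumption}

\section{Proposed Scheme}\label{sec:scheme}

In this section $K=m+1$. Fix integers $a\ge0$ and $b\ge1$, put $N=a+b$, and assume $a/N\le\alpha$. Let $q$ be a prime between $\frac12P^{1/(2N)}$ and $P^{1/(2N)}$, so that $\sigma\le q^{-a}$. The block length does not depend on $P$.

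\subsection{Digits and Shared Integers}

A \emph{digit} is a Gaussian integer with real and imaginary parts in $\{0,\dots,q-1\}$. It carries $\frac1N\log P-O(1)$ bits. Digits form a vector space over $\mathbb{F}_q$, and base-$q$ expansion identifies strings of $l$ digits with residues mod $q^l$. A quantity is \emph{small} if its modulus is at most a fixed power of $\log P$.

We work on the event that, in every slot, the following are at most $\log P$: the moduli of the noise samples, $\|\tilde\Sm_t\|/\sigma$, and the norms of all square submatrices of $\Sm_t$ and of their inverses. If $a>0$, we require the same of the submatrices of $\hat\Sm_t$. The probability of this event tends to $1$.

On this event our inputs will have norm at most $q^N$ times a small number. The transmitter divides them by a fixed power of $\log P$, and is silent if the result has norm above $\sqrt P$. After rescaling, user $k$ observes $\hv_{k,t}^\T\xv_t$ with a small error.

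\begin{definition}[known and shared]
A Gaussian integer is \emph{known} to user $k$ if it is determined by that user's received block, the states and predictions, and $O(\log\log P)$ bits of side information. For $A\subseteq[K]$, it is \emph{$A$-shared} if the transmitter can write it as $\sum_{k\in A}w_k$, where the \emph{share} $w_k$ is known to user $k$.
\end{definition}

The side information is never sent. Since the number of steps is fixed, each user can try all its values, and we remove the resulting ambiguity in Section~\ref{sec:dof}. Small Gaussian integers are known to everyone. Anything that the transmitter has computed and one user of $A$ knows is $A$-shared.

\begin{lemma}\label{lem:rules}
The following are $A$-shared:
\begin{enumerate}
\item a Gaussian integer at small distance from a linear combination of $A$-shared integers, if the coefficients depend only on past states and predictions;
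\item the residue mod $q^l$ of an $A$-shared integer.
\end{enumerate}
Hence extracting digits, concatenating them, and combining them linearly over $\mathbb{F}_q$ all preserve being $A$-shared.
\end{lemma}
\begin{proof}
For 1), each user applies the combination to its shares and rounds. The sum is wrong by a small integer, which we add to one share. For 2), each user reduces its share. The sum is wrong by $q^l$ times an integer of size $O(1)$, which we again add to one share.
\end{proof}

A \emph{zero-sum tuple} on $J\subseteq[K]$ is a family of digits $(v_k)_{k\in J}$ whose sum is $0$ mod $q$. It is \emph{delivered} if every $k\in J$ knows $v_k$.

\subsection{Using the Predicted State}

Let $\gv_k$ be the multiples of the current vectors $\hv_k$ for which $\sum_k\gv_k=0$ and $\gv_K=\hv_K$. Define $\hat\gv_k$ in the same way from $\hat\Sm_t$. By Cramer's rule, the scale factors and their inverses are small, and so is $q^a\|\gv_k-\hat\gv_k\|$. For $\vv=(v_1,\dots,v_m)$ put $v_K=-\sum_{k\le m}v_k$, and let $\pv(\vv)$ solve
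\[
\hat\gv_k^\T\pv(\vv)=v_k,\qquad k\in[K].
\]
The map $\pv$ is linear and has small norm. If $a=0$ we set $\pv=0$ and do not use $\hat\Sm_t$.

Each slot has a \emph{type} $(U,J,s)$, where $J\subseteq U\subseteq[K]$, $1\le s\le|J|$ and $s+|U\setminus J|\le m$. The input is
\begin{equation}\label{eq:slot}
\xv=q^b\pv(\zv)+\xiv+\pv(\vv),
\end{equation}
and after the slot the transmitter computes
\[
\eta_k=\rnd{\gv_k^\T(q^b\pv(\zv)+\xiv)},\qquad k\in[K].
\]
The three layers are as follows.
\begin{itemize}
\item The \emph{payload} $\xiv$ has a string of $b$ digits in each of its first $s+|U\setminus J|$ entries, and zeros elsewhere.
\item The \emph{bottom layer} carries any $a$ zero-sum tuples on $[K]$. For $k\le m$, the string $v_k$ consists of their $k$-th digits.
\item In the \emph{top layer}, $z_k$ for $k\le m$ is the value of $\eta_k\bmod q^a$ in the preceding slot of the same type. In the first slot of a type, $\zv=0$.
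\end{itemize}
At the end of the block, the residue $\eta_k\bmod q^a$ of the last slot of each type is sent to user $k$ by time division, for every $k\in[K]$.

\begin{lemma}\label{lem:slot}
(a) In every slot, each user $k$ knows $\eta_k$, and the $a$ tuples of the bottom layer are delivered.

(b) Let $A\subseteq J$ with $|A|=s$. Suppose that the strings $\eta_o\bmod q^b$, $o\in U\setminus J$, are $A$-shared in all slots of type $(U,J,s)$ sent so far. Then so are the payloads of these slots.
\end{lemma}
\begin{proof}
By the bound on $\gv_k-\hat\gv_k$, user $k$ observes $\eta_k+v_k$ with a small error, and
\begin{equation}\label{eq:top}
q^{-b}\eta_k-z_k\ \text{ is small},\qquad k\in[K].
\end{equation}

(a) We go backward through the slots of one type. Suppose user $k$ knows $\eta_k\bmod q^a$, as it does in the last slot. Since $|v_k|=O(q^a)$, its observation then makes $\eta_k$ and $v_k$ known. By~\eqref{eq:top}, so is $z_k$. This gives the residue of the preceding slot. For $k=K$ it does so up to an error $O(1)$, because $\sum_k\eta_k=O(1)$. Finally, $v_K$ determines the $K$-th digits of the tuples up to $O(1)$ bits of carries.

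(b) We go forward. Suppose $\zv$ is $A$-shared, as it is in the first slot. By~\eqref{eq:top}, $\eta_o$ equals $q^bz_o+(\eta_o\bmod q^b)$ plus $q^b$ times a small integer. So $\eta_o$ is $A$-shared for $o\in U\setminus J$. By (a), so is $\eta_k$ for $k\in A$. The equations
\[
\gv_k^\T\xiv=\eta_k-q^b\gv_k^\T\pv(\zv)+O(1),\qquad k\in A\cup(U\setminus J),
\]
form a square system for the nonzero part of $\xiv$, and its inverse has small norm. By Lemma~\ref{lem:rules}, $\xiv$ is $A$-shared. Then so are all the $\eta_k$, and so is the next $\zv$.
\end{proof}

\subsection{MAT Phases with a Threshold}\label{sec:phases}

Fix $U$, $s$ and $j$. Suppose that each $j$-subset $J$ of $U$ has the same number of digits, which must become $A$-shared for every $s$-subset $A$ of $J$. Here and below, all counts are taken sufficiently divisible.

Phase $j$ sends the digits of each $J$ as the payloads of $\nu_j$ slots of type $(U,J,s)$. If $j=|U|$, Lemma~\ref{lem:slot}(b) finishes the task. Otherwise take a $(j+1)$-subset $J'$ of $U$. Each $o\in J'$ knows the $b\nu_j$ digits of $\eta_o\bmod q^b$ from the slots for $J'\setminus\{o\}$. Take one such digit $w_o$ for each $o$ and form
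\[
\sum_{o\in J'}o^{\,i}w_o\bmod q,\qquad i=0,\dots,j-s.
\]
Doing this $b\nu_j$ times gives the digits of $J'$ for phase $j+1$.

By the Vandermonde determinant, these $j+1-s$ sums and any $s$ of the $w_o$ determine all the $w_o$ linearly over $\mathbb{F}_q$. Thus, if $A\subseteq J'$, $|A|=s$ and the sums are $A$-shared, all the $w_o$ are $A$-shared. Downward induction on $j$ and Lemma~\ref{lem:slot}(b) show that the task is complete after phase $|U|$. The phase lengths satisfy
\begin{equation}\label{eq:rec}
(s+|U|-j-1)\,\nu_{j+1}=(j+1-s)\,\nu_j .
\end{equation}
For $s=1$ this is the phase structure of~\cite{MAT}.

\subsection{From Private Messages to Zero-Sum Tuples}

\begin{lemma}\label{lem:cost}
Using payloads only, and whatever the bottom layers carry, we can
\begin{enumerate}
\item make $D$ private digits known to each of $c\le m$ users in $D\Gamma_c/b$ slots;
\item reduce the sending of $D$ private digits to each of the $K$ users to the delivery of $D$ zero-sum tuples on $[K]$, in $D/(mb)$ slots;
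\item deliver $D$ zero-sum tuples on $[K]$ in $D\Gamma_m/b$ slots.
\end{enumerate}
\end{lemma}
\begin{proof}
1) Run the phases on the $c$ users with $s=1$, starting from $j=1$. Then $\nu_1=D/(cb)$, and~\eqref{eq:rec} gives $\nu_j=\nu_1/\binom{c-1}{j-1}$. Phase $j$ takes $\binom cj\nu_j=D/(bj)$ slots.

2) Given one private digit $u_k$ per user, send $w=\sum_ku_k\bmod q$ in a slot of type $([K],[K],m)$. Such a slot holds $mb$ digits. Then $w$ has shares $w_1,\dots,w_m$, and we put $w_K=0$. The tuple $(u_k-w_k\bmod q)_k$ is zero-sum, and its delivery makes each $u_k$ known.

3) We move the tuples to smaller and smaller sets. Let $|J|=s+1\ge2$. Take $s$ zero-sum tuples on $J$, add the all-zero tuple, and index these $s+1$ tuples as $v^{(l)}$, $l\in J$. Put
\[
w=\sum_{k\in J}v_k^{(k)}\bmod q .
\]
Use the phases with $U=[K]$, starting from $j=s+1$, to make $w$ shared by every set $J\setminus\{l\}$. This is allowed because $s+K-j\le m$. Let $w_k^{(l)}$ be the shares. Since $v^{(l)}$ sums to zero,
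\[
\bigl(v_k^{(k)}-v_k^{(l)}-w_k^{(l)}\bmod q\bigr)_{k\in J\setminus\{l\}}
\]
is a zero-sum tuple on $J\setminus\{l\}$. If these new tuples are delivered, user $k$ knows $v_k^{(k)}-v_k^{(l)}$ mod $q$ for all $l$. One of the $v^{(l)}$ is zero, so it knows every $v_k^{(l)}$.

Apply this for $s=m,m-1,\dots,1$. At the end the tuples live on single users and are zero, so everything is delivered.

It remains to count slots. At each stage every user takes part in $D$ tuples. So each $(s+1)$-set has $D/\binom ms$ tuples and $D/(s\binom ms)$ digits $w$. A slot of phase $s+1$ holds $mb$ digits, and~\eqref{eq:rec} gives
\[
\nu_{s+i}=\frac{D}{b\,s\binom ms\binom mi},\qquad 1\le i\le K-s .
\]
For fixed $i\in[m]$ put $\phi_s=\binom m{s+i-1}/\binom m{s-1}$. With $j=s+i$, the identities $\binom m{j-1}=\frac jK\binom Kj$, $\binom mj=\frac{K-j}K\binom Kj$ and $s\binom ms=(K-s)\binom m{s-1}$ give
\[
\phi_s-\phi_{s+1}=\frac{i\binom K{s+i}}{s\binom ms}.
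\]
Since $\phi_1=\binom mi$ and $\phi_{K-i+1}=0$, the number of slots is
\[
\frac Db\sum_{i=1}^m\sum_{s=1}^{K-i}\frac{\binom K{s+i}}{s\binom ms\binom mi}=\frac Db\sum_{i=1}^m\frac1i .\qedhere
\]
\end{proof}

\section{Degrees of Freedom}\label{sec:dof}

\begin{definition}[DoF region]
A tuple $(d_1,\dots,d_K)$ is achievable if there are codes of some length $n(P)$ and rates $R_k(P)$ such that $R_k/\log P\to d_k$ and the error probability tends to $0$ as $P\to\infty$. The DoF region is the closure of the set of achievable tuples.
\end{definition}

Our scheme has fixed length, as required in~\cite{KYGY}. The converses allow any length, so they also bound the capacity region.

Sort a nonnegative tuple so that $d_1\ge\dots\ge d_K$, padding with zeros if $K<m$, and put $\bar d_i=(d_i-\alpha)^+$. Let $\Dc$ be the set of tuples that, once sorted, satisfy
\begin{align}
\sum_{i=1}^m\frac{\bar d_i}{i}&\le1-\alpha,\label{eq:R1}\\
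\frac1m\sum_{k=1}^Kd_k+\sum_{i=1}^m\Bigl(\frac1i-\frac1m\Bigr)\bar d_i&\le1 .\label{eq:R2}
\end{align}
This set is convex and symmetric. For $K\ge m$, its largest symmetric point has coordinate $\min\{d_0,m/K\}$, where
\[
d_0=\frac{1+\alpha(\Gamma_m-1)}{K/m+\Gamma_m-1}
\]
is the bound of~\cite{CYE}. If $\alpha<m/K$, then $\alpha<d_0<m/K$.

\begin{theorem}\label{th:region}
For all $m\ge2$, $K$ and $\alpha\in[0,1]$, the DoF region is contained in $\Dc$. If $K\le m+1$, it equals $\Dc$. In particular, the sum DoF for $K=m+1$ is
\[
\min\Bigl\{m,\ (m+1)\,\frac{1-\alpha+\alpha\Gamma_m}{\Gamma_m+1/m}\Bigr\},
\]
which equals $m$ if and only if $\alpha\ge m/(m+1)$.
\end{theorem}

\begin{theorem}\label{th:conv}
Let $m\ge2$, $K\ge m+2$ and $r=K-m+1$. If $(d,\dots,d)$ lies in the DoF region, then
\begin{equation}\label{eq:new}
\frac{Kd}m+(\Gamma_m-1)(d-\alpha)+\frac{(d-\alpha-\frac52\gamma)^+}{m(m-1)(5r+31)}\le1,
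\qquad
\gamma=\min\Bigl\{\frac dr,\ \frac{m(d-\alpha)}{(m-1)r-1}\Bigr\}.
\end{equation}
\end{theorem}

At $d=d_0$ the first two terms of~\eqref{eq:new} add up to $1$. So $d_0$ is excluded whenever the third term is positive there. Since $r\ge3$, we obtain the following.

\begin{corollary}\label{cor}
The DoF region equals $\Dc$ for all $\alpha$ if and only if $K\le m+1$. For $K\ge m+2$ and $\alpha<m/K$, the point $(d_0,\dots,d_0)\in\Dc$ lies outside the DoF region if
\[
\alpha<\Bigl(1-\frac5{2r}\Bigr)d_0\qquad\text{or}\qquad 2(m-1)r>5m+2 .
\]
The second condition fails only for $K=m+2$ with $m\le8$, and for $(m,K)=(2,5)$, $(2,6)$, $(2,7)$, $(3,6)$.
\end{corollary}

The formula for $K=m+1$ can be read as follows. One private digit per user costs $\frac1m+\Gamma_m$ units of payload, and a slot offers $1-\alpha$ units. The prediction also delivers $\alpha$ zero-sum tuples per slot, and each of them saves $\Gamma_m$ units.

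We now prove the achievability part of Theorem~\ref{th:region}. If $K\le m$, add fictitious users of rate zero, with channels drawn from the seed. So let $K=m+1$, and take a sorted tuple in $\Dc$. Its multiple by $1-\epsilon$ satisfies \eqref{eq:R1} and~\eqref{eq:R2} for every exponent in $[(1-\epsilon)\alpha,\alpha]$, and so does any smaller tuple. We may therefore assume that the tuple is rational and that $\alpha=a/N<1$.

\subsubsection{Splitting the rates}
If $d_K\ge\alpha$, set
\[
\theta_c=d_c-d_{c+1}\ \ (c\le m),\qquad\theta_K=d_K,\qquad\alpha_1=\alpha,\qquad\pi_k=0 .
\]
If $d_K<\alpha$, set
\[
\theta_c=\bar d_c-\bar d_{c+1}\ \ (c\le m),\qquad
\theta_K=\alpha_1=\Bigl(\sum_k\min\{d_k,\alpha\}-m\alpha\Bigr)^+,\qquad
\pi_k=\min\{d_k,\alpha\}-\theta_K .
\]
In both cases $d_k=\sum_{c=k}^K\theta_c+\pi_k$ and $0\le\alpha_1\le\min\{\alpha,\theta_K\}$. Moreover,
\begin{gather}
0\le\pi_k\le\alpha-\alpha_1,\qquad\sum_k\pi_k\le m(\alpha-\alpha_1),\label{eq:pi}\\
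\sum_{c=1}^m\theta_c\Gamma_c+\frac{\theta_K}m+(\theta_K-\alpha_1)\Gamma_m
=\sum_{i=1}^m\frac{\bar d_i}i+\frac{\theta_K}m\le1-\alpha .\label{eq:time}
\end{gather}
The last inequality is~\eqref{eq:R1} if $\theta_K=0$. Otherwise $\theta_K=\sum_kd_k-\sum_{i\le m}\bar d_i-m\alpha$, and it is~\eqref{eq:R2}.

\subsubsection{One round}
A round has $n_0$ slots. We count digits and tuples in multiples of $Nn_0$. The payloads perform the three operations of Lemma~\ref{lem:cost}. For each $c\le m$, they send $\theta_c$ private digits to each of users $1,\dots,c$. They convert $\theta_K$ private digits per user into zero-sum tuples. They deliver $\theta_K-\alpha_1$ of these tuples. By~\eqref{eq:time} and $b=N(1-\alpha)$, this fits in $n_0$ slots. Spare slots get zero payloads.

The other $\alpha_1$ tuples go into the bottom layers of the next round. That leaves room for $\alpha-\alpha_1$ tuples. Each of them carries one private digit to each of $m$ chosen users, the last digit completing the zero sum. By~\eqref{eq:pi}, the choices can be made so that user $k$ gets $\pi_k$ digits.

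After many rounds, the leftover tuples and the final residues are sent by time division. The number of slots this takes does not depend on the number of rounds. Hence the rate of user $k$, divided by $\log P$, comes arbitrarily close to $d_k$.

\subsubsection{Removing the side information}
With probability tending to $1$, each user can list at most $(\log P)^{c_0}$ strings, one of which is its private data. Here $c_0$ is a constant. Map each message to an independent uniform string, and use $(\log P)^{c_0+1}$ times fewer messages than there are strings. A wrong message is then in the list with probability at most $1/\log P$, and the DoF are unchanged. \hfill$\blacksquare$

\section{Example: Gauss--Markov Fading with Two Antennas}

Let $\Sm_t=\sqrt{1-\sigma^2}\,\Sm_{t-1}+\tilde\Sm_t$ be stationary, with independent Gaussian innovations. This satisfies Assumption~\ref{as:fading}. For $m=2$ and $K=3$, Theorem~\ref{th:region} gives the region
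\[
0\le d_k\le1,\qquad d_1+d_2+d_3\le2,\qquad d_1+d_2+d_3+d_k\le2+\alpha\qquad(k=1,2,3).
\]
The sum DoF is $\min\{2,\frac32+\frac{3\alpha}4\}$, which exceeds the value expected in~\cite{Zheng} for all $0<\alpha<1$. At $\alpha=\frac23$, the scheme of~\cite{KYGY} gives $\frac85$, the two-user optimum is $\frac{16}9$, and the formula of~\cite{Luo} gives $\frac{11}6$. The present scheme gives $2$, as much as perfect CSIT.

For $m=2$ and $K=4$, Corollary~\ref{cor} excludes $d_0=\frac{2+\alpha}5$ whenever $\alpha<\frac2{29}$.

\section{Conclusion}

With delayed and predicted CSIT, the region $\Dc$ is the DoF region for every prediction quality exactly when there is at most one more user than antennas. For $K\ge m+2$ we have not determined the DoF. The gap in~\eqref{eq:new} is numerically small and we do not claim that it is sharp. For the eleven pairs listed in Corollary~\ref{cor}, our converse covers only part of the range $\alpha<m/K$.

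\appendix

\subsection{Tools for the Converses}

Consider a family of codes as in the definition of the DoF region. Adding idle users if necessary, assume $K>m$. Let $\Omega$ consist of the seed of the code and of independent variables that generate each $\hat\Sm_t$ from the past. \emph{Everything below is conditioned on $\Omega$.} Then $\xv_t$ is a function of $W=(W_1,\dots,W_K)$ and $\Sm^{t-1}$. Given $\Sm^{t-1}$, the $\hv_{k,t}$ are independent Gaussian vectors of covariance $\sigma^2\Id$. Put
\[
\Sm=\Sm^n,\quad X_t=\rnd{\xv_t},\quad Y_{k,t}=\rnd{\hv_{k,t}^\T\xv_t},\quad C_A=(W_A,Y_A^n),\quad \ell(\cdot)=\log(1+\|\cdot\|^2).
\]
A \emph{copy} is a random variable $V$ such that $(V,\Sm)$ has the law of $(W,\Sm)$. We write $\xv_t(V)$, $C_A(V)$ and so on for the quantities computed from $V$.

Let $\kappa_t$ be the largest of $2$, $\|\Sm_t\|$, and the norms of the inverses of the $m\times m$ submatrices of $\Sm_t$. Then $\E\log\kappa_t=O(1)$. A quantity is \emph{bounded} if it is at most a fixed power of $\kappa_t$. We use three facts throughout.
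\begin{itemize}
\item If $Z$ is a Gaussian integer with $\E\ell(Z)=O(\log P)$, then $H(Z)\le\E\ell(Z)+O(\log\log P)$. To see this, describe $\lceil\ell(Z)\rceil$ first.
\item Given $\Sm_t$, the vector $X_t$ and any $m$ of the $Y_{k,t}$ determine each other up to $O(1)$ bits of entropy.
\item $H(W_k|Y_k^n,\Sm)=o(n\log P)$. This follows from Fano's inequality and $I(W;y_k^n|Y_k^n,\Sm)\le h(y_k^n-Y_k^n)-h(e_k^n)\le n\log\frac32$.
\end{itemize}
Quantities for the whole block are divided by $n\log P$ and replaced by their limits along a common subsequence. In these units, given $\Sm$, the sequence $Y_k^n$ determines $W_k$, and any $m$ such sequences determine $W$. For a random sequence $\tau$ we write $\av\tau$ for the normalized value of $\sum_t\E\tau_t$.

In the next two lemmas, $R$ is any discrete variable of finite entropy. It may depend on all of $\Sm$. By conditional independence of the users' channels,
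\begin{equation}\label{eq:super}
I(R;\Sm_t|\Sm^{t-1})\ge\sum_kI(R;\hv_{k,t}|\Sm^{t-1}),
\end{equation}
and the same holds for any subset of the users.

\begin{lemma}\label{lem:align}
Let $\Dm$ be an $m\times p$ matrix, $p\le2$, determined by $(R,\Sm^{t-1})$. If $\|\hv_{k,t}^\T\Dm\|$ is bounded, then
\[
I(R;\hv_{k,t}|\Sm^{t-1})\ge\E\log\det(\Id+\sigma^2\Dm^\Herm\Dm)-O(1)
\ge\E\log\det(\Id+\Dm^\Herm\Dm)-p\alpha\log P-O(1).
\]
\end{lemma}
\begin{proof}
A complex Gaussian $z$ with any mean and variance $v$ satisfies $\E(1+|z|^2)^{-2}\le\min\{1,1/v\}\le2/(1+v)$. Fix $\Dm$ and draw $\hv$ from its law given $\Sm^{t-1}$. The singular value decomposition gives
\[
\E\,(1+\|\hv^\T\Dm\|^2)^{-2p}\le2^p/\det(\Id+\sigma^2\Dm^\Herm\Dm).
\]
Apply the Donsker--Varadhan inequality with the test function $\log\det(\Id+\sigma^2\Dm^\Herm\Dm)-2p\,\ell(\hv^\T\Dm)$. The second bound uses $\sigma\le1$.
\end{proof}

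\begin{lemma}\label{lem:proj}
Let $R$ contain a copy, from which the $Y_{k,t}$ are computed. Let $F$ be a discrete function of $(R,\Sm^{t-1})$. Let $A$ be an $l$-subset of a fixed set $B$ of users, and let $j$ be a user. Both $A$ and $j$ may depend on $F$. Then
\begin{multline*}
H(Y_{A,t}|F,\Sm^t)+I(R;\Sm_t|F,\Sm^{t-1})+I(R;\hv_{B,t}|\Sm^{t-1})\\
\ge l\bigl[H(Y_{j,t}|Y_{A,t},F,\Sm^t)-\alpha\log P\bigr]-O(\log\log P).
\end{multline*}
\end{lemma}
\begin{proof}
Condition on $\Sm^{t-1}$ and put $Z=(Y_{A,t},\Sm_t)$. Let $\tilde R$ be a conditionally independent replica of $R$ given $(F,Z)$. The first two terms on the left add up to
\[
I(R;Z|F)=I(\tilde R;Z,R|F)\ge I(\tilde R;\hv_{B,t}|R)=I(R,\tilde R;\hv_{B,t})-I(R;\hv_{B,t}).
\]
Let $\Dm$ be the difference of the inputs of $R$ and $\tilde R$. Then $|\hv_{k,t}^\T\Dm|\le\sqrt2$ for $k\in A$. Apply Lemma~\ref{lem:align} to $\Dm\,1\{k\in A\}$ for each $k\in B$. With~\eqref{eq:super}, this gives
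\[
I(R,\tilde R;\hv_{B,t})\ge l\,[\E\ell(\Dm)-\alpha\log P]-O(1).
\]
Finally, $H(Y_{j,t}|F,Z)=H(Y_{j,t}|F,Z,\tilde R)\le H(Y_{j,t}-\tilde Y_{j,t})\le\E\ell(\Dm)+O(\log\log P)$.
\end{proof}

\subsection{Proof of the Converse in Theorem~\ref{th:region}}

This is a variation on the arguments of~\cite{MAT,CYE}, in which we keep track of the slack. Define
\[
f_l=H(Y_{[l]}^n|W_{[l]},\Sm),\qquad u_l=\max_{j>l}H(Y_j^n|C_{[l]},\Sm),\qquad\varepsilon_l=f_l-l(u_l-\alpha).
\]
Apply Lemma~\ref{lem:proj} with $R=W$, $A=[l]$ and $F=(W_A,Y_A^{t-1})$. The two information terms vanish, and summing over $t$ gives $\varepsilon_l\ge0$.

Since $Y_k^n$ determines $W_k$, we have $d_1+f_1\le1$ and $d_{l+1}+f_{l+1}\le f_l+u_l$. Substitute $u_l=\alpha+(f_l-\varepsilon_l)/l$ and divide by $l+1$. Induction gives
\begin{equation}\label{eq:chain}
\sum_{i\le l}\frac{d_i-\alpha}i+\frac{f_l}l+\sum_{i<l}\frac{\varepsilon_i}{i(i+1)}\le1-\alpha,\qquad 1\le l\le m .
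\end{equation}
Any $m$ outputs determine $W$, so $\sum_{k>l}d_k\le f_l+(m-l)u_l\le mf_l/l+(m-l)\alpha$. That is,
\begin{equation}\label{eq:fl}
\frac{f_l}l\ge\frac1m\Bigl(\sum_{k>l}d_k-(m-l)\alpha\Bigr)^+ .
\end{equation}
Take $l$ to be the number of $i\le m$ with $d_i>\alpha$. If $l\ge1$, then \eqref{eq:chain} and~\eqref{eq:fl} give \eqref{eq:R1} and~\eqref{eq:R2}. If $l=0$, these two conditions reduce to $\sum_kd_k\le m$, which holds because $m$ outputs determine $W$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{th:conv}}

Rates can be lowered using the seed, and~\eqref{eq:new} is a closed condition, so we may assume that $(d,\dots,d)$ is achievable. Relabel the users by a uniform random permutation, included in $\Omega$. All entropies are then symmetric in the users. For $l=m$, \eqref{eq:chain} and~\eqref{eq:fl} give
\begin{equation}\label{eq:slack}
\frac{Kd}m+(\Gamma_m-1)(d-\alpha)+\sum_{i<m}\frac{\varepsilon_i}{i(i+1)}\le1 .
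\end{equation}
Write $u=u_{m-1}$ and $\varepsilon=\varepsilon_{m-1}$. Both $\varepsilon$ and $\varepsilon_1$ are at most $m(m-1)$ times the last sum. So it suffices to prove
\begin{equation}\label{eq:goal}
d-\alpha\le\tfrac52\gamma+(5r+30)\varepsilon+\varepsilon_1 .
\end{equation}

Let $U=[r+1]$, which contains users $1,2,3,4$, and let $B$ be the set of the other $m-2$ users. For $k\in U$ put $D_k=C_{B\cup\{k\}}$. Then $u=H(W|D_k,\Sm)$, and any two of the $D_k$ determine $W$. Since $f_{m-1}+u=rd$,
\begin{equation}\label{eq:u}
mu=rd+(m-1)\alpha-\varepsilon .
\end{equation}

Steps 1 to 3 show that the different $D_k$ leave the input uncertain at mostly the same scale. Step 4 uses this to build two pairs of message vectors. User 1 confuses the first pair and user 2 confuses the second, while a third user sees the same thing in both pairs. Step 5 bounds the entropy of what that third user sees.

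\subsubsection*{Step 1: Scales and cells}
For each $k\in U$, draw $W^{(k)}$ independently from the law of $W$ given $(D_k,\Sm)$. Put
\[
\rho_{k,t}=\bigl\lceil\ell\bigl(\xv_t(W)-\xv_t(W^{(k)})\bigr)\bigr\rceil,\qquad\Theta=(\rho_{k,t})_{k,t},\qquad\delta=\av{\rho_k}-u .
\]
Each $\rho_{k,t}$ has entropy $O(\log\log P)$, so $H(\Theta)=0$ in our units. The vectors $W$ and $W^{(k)}$ have $m-1$ messages in common and the same outputs at $m-1$ users. By Lemma~\ref{lem:align} and~\eqref{eq:super},
\[
rd\ge H(W^{(k)}|W)=u+I(W,W^{(k)};\Sm)\ge u+(m-1)(\av{\rho_k}-\alpha).
\]
With~\eqref{eq:u}, this gives
\begin{equation}\label{eq:delta}
\delta\le\varepsilon/(m-1).
\end{equation}

Let $\tau_t\in[0,\max_k\rho_{k,t}]$ be a function of $\Theta$. Let $Q$ consist of $\Theta$ and the cells $\rnd{2^{-\tau_t/2}\xv_t}$, $t\le n$. For $k\in U$ and distinct $i,j\in U$, we claim that
\begin{gather}
H(D_k|Q,C_B,\Sm)\le\av\tau,\label{eq:c1}\\
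\av{\min\{\tau,\rho_k\}}-\delta\le H(W|Q,D_k,\Sm)\le\av{\min\{\tau,\rho_k\}},\label{eq:c2}\\
H(W|Q,C_B,\Sm)\ge H(W|Q,D_i,\Sm)+H(W|Q,D_j,\Sm).\label{eq:c3}
\end{gather}
For~\eqref{eq:c1}, note that within a cell $Y_{k,t}$ takes at most $2^{\tau_t}$ values, up to a bounded factor.

In~\eqref{eq:c2} we may replace $D_k$ by $W^{(k)}$, because $I(W,\Theta;W^{(k)}|D_k,\Sm)\le H(\Theta)=0$. Given $(W^{(k)},\Theta,\Sm)$, the input $\xv_t$ lies within bounded distance of a disc of radius $2^{\rho_{k,t}/2}$ in a known complex line. Up to bounded factors, this leaves $2^{(\rho_{k,t}-\tau_t)^+}$ possible cells, and $2^{\min\{\tau_t,\rho_{k,t}\}}$ values of $X_t$ in each cell. The second count is the upper bound. The first gives $H(W|Q,W^{(k)},\Sm)\ge u-\av{(\rho_k-\tau)^+}$, which is the lower bound.

Finally, \eqref{eq:c3} follows from the chain rule and $H(D_i|Q,C_B,\Sm)\ge H(D_i|Q,D_j,\Sm)=H(W|Q,D_j,\Sm)$.

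\subsubsection*{Step 2: All scales but the largest nearly agree}
For distinct $i,j,k\in U$, take $\tau_t=\max\{\rho_{i,t},\rho_{j,t}\}$ if $\min\{\rho_{i,t},\rho_{j,t}\}>\rho_{k,t}$, and $\tau_t=0$ otherwise. By \eqref{eq:c1} and~\eqref{eq:c2}, the left side of~\eqref{eq:c3} is at most $\av\tau+\av{\min\{\tau,\rho_k\}}$. Bounding its right side by~\eqref{eq:c2}, we obtain
\begin{equation}\label{eq:closure}
\av{(\min\{\rho_i,\rho_j\}-\rho_k)^+}\le2\delta .
\end{equation}
Any $r+1$ nonnegative numbers satisfy
\[
(r+1)\Bigl(\sum_k\rho_k-\max_k\rho_k\Bigr)\le\sum_{i<j}\Bigl(2\min\{\rho_i,\rho_j\}+\sum_{k\ne i,j}(\min\{\rho_i,\rho_j\}-\rho_k)^+\Bigr).
\]
Indeed, by integrating over level sets, it is enough to check this when $p\ge2$ of the numbers are $1$ and the rest are $0$. It then reads $r+1\le p+\frac p2(r+1-p)$, which is true.

Define $\zeta$ by $\av{\sum_k\rho_k-\max_k\rho_k}=r(u-\zeta)$. By symmetry and~\eqref{eq:closure},
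\begin{equation}\label{eq:min2}
\av{\min\{\rho_3,\rho_4\}}\ge u-\zeta-(r-1)\delta .
\end{equation}

\subsubsection*{Step 3: The largest scale is not much larger}
Let $v_{k,t}(\theta)=H(X_t|X^{t-1},W^{(k)},\Sm,\Theta=\theta)$. Then $\av{v_k(\Theta)}=u$. The count in Step 1 gives $v_{k,t}(\theta)\le\rho_{k,t}+O(\E[\log\kappa_t|\Theta=\theta])$. Hence, for any set $T$ of slots determined by $\Theta$, subtracting the slots outside $T$ gives
\begin{equation}\label{eq:sel}
\av{v_k1_T}\ge\av{\rho_k1_T}-\delta .
\end{equation}

Let $k_1(t)$ and $k_2(t)$ be the users with the largest and second largest $\rho_{k,t}$, breaking ties by index. Put $F_t=(\Theta,W_B,X^{t-1})$ and
\[
p_i=\sum_tH(X_t|Y_{B\cup\{k_i(t)\},t},F_t,\Sm^t),\qquad i=1,2 .
\]
The pair $(W^{(k)},\Sm)$ determines $W_B$ and $Y_{B\cup\{k\},t}$. So summing~\eqref{eq:sel} over $k\in U$ gives $p_i\ge\av{\rho_{k_i}}-(r+1)\delta$. By the definition of $\zeta$,
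\[
p_1\ge u+r\zeta,\qquad p_2\ge u-\zeta-(r+1)\delta .
\]

We have $\sum_tH(X_t|F_t,\Sm^t)\le H(W|W_B)=(r+1)d$. We bound this sum from below in two ways, using Lemma~\ref{lem:proj} with $R=(W,\Theta)$, $F=F_t$ and $j=k_2(t)$. The information terms vanish in our units, because $I(W,\Theta;\Sm)\le H(\Theta)=0$.

First take $A=B\cup\{k_1(t)\}$. The outputs of $A$ contribute at least $(m-1)(p_1-\alpha)$, and the rest of $X_t$ contributes $p_1$. Next take $A=B$. The outputs of $B$ contribute at least $(m-2)(p_1-\alpha)$. The rest contributes at least $p_1+p_2$, by the argument used for~\eqref{eq:c3}. Thus
\[
(r+1)d\ge mp_1-(m-1)\alpha,\qquad(r+1)d\ge(m-1)p_1+p_2-(m-2)\alpha .
\]
With~\eqref{eq:u}, these become
\[
mr\zeta\le d+\varepsilon,\qquad((m-1)r-1)\zeta\le d-\alpha+\varepsilon+(r+1)\delta .
\]
For $m\ge2$ and $r\ge3$ we have $\frac m{m-1}\le2$ and $\frac{m+r}{(m-1)r-1}\le\frac52$. Using~\eqref{eq:delta}, we conclude that
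\begin{equation}\label{eq:zeta}
m\zeta\le\gamma+5\varepsilon .
\end{equation}

\subsubsection*{Step 4: Six copies}
Take $\tau=\min\{\rho_3,\rho_4\}$ and $V_0=W$. For $j=3,4$, draw $V_j$ independently from the law of $W$ given $(Q,D_j,\Sm)$. Put
\[
Z=\bigl(Q,\,D_1(V_0),\,D_2(V_3),\,D_2(V_4)\bigr),\qquad\beta=H(V_0,V_3,V_4|Z,\Sm).
\]
Given $(Q,C_B,\Sm)$, the triple $(V_0,V_3,V_4)$ has entropy at least $4(\av\tau-\delta)$, by \eqref{eq:c2} and~\eqref{eq:c3}. Under the same conditioning, $Z$ has entropy at most $3\av\tau$, by~\eqref{eq:c1}. So $\beta\ge\av\tau-4\delta$. Together with \eqref{eq:u}, \eqref{eq:delta}, \eqref{eq:min2} and~\eqref{eq:zeta}, this gives
\begin{equation}\label{eq:beta}
rd+(m-1)\alpha-m\beta\le\varepsilon+m\zeta+m(r+3)\delta\le\gamma+(2r+12)\varepsilon .
\end{equation}

Let $(V_0',V_3',V_4')$ be a conditionally independent replica of the triple given $(Z,\Sm)$. All six variables are copies. For $j=3,4$,
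\begin{equation}\label{eq:edges}
D_1(V_0)=D_1(V_0'),\quad D_2(V_j)=D_2(V_j'),\quad D_j(V_0)=D_j(V_j),\quad D_j(V_0')=D_j(V_j').
\end{equation}
Two of the $D_k$ determine a copy. So given $(Z,\Sm)$, each member of a triple determines the other two. Hence $H(V_i'|V_i,\Sm)\ge H(V_i'|Z,\Sm)=\beta$ for $i=0,3,4$.

Put $R_i=(V_i,V_i')$ and $I_i=I(R_i;\Sm)$. Since $V_i$ is independent of $\Sm$,
\begin{equation}\label{eq:I}
I_i\le H(V_i'|V_i)-\beta\le rd-\beta .
\end{equation}
Let $\Dm_t=\xv_t(V_0)-\xv_t(V_0')$, $L=\av{\ell(\Dm)}$ and $\iota_k=\sum_tI(R_0;\hv_{k,t}|\Sm^{t-1})$. Lemma~\ref{lem:align} gives $\iota_k\ge L-\alpha$ for the $m-1$ users of $B\cup\{1\}$. By~\eqref{eq:super}, we can therefore fix $j\in\{3,4\}$ with
\begin{equation}\label{eq:iota}
2\iota_j\le rd-\beta-(m-1)(L-\alpha).
\end{equation}

\subsubsection*{Step 5: What user $j$ sees}
Let $G_t$ consist of $(W_j,Y_j^t)$ evaluated at $V_0$ and at $V_0'$, and put $\Phi_t=H(G_t|\Sm^t)$. By~\eqref{eq:edges}, $G_t$ is a function of $(R_0,\Sm^t)$ and also of $(R_j,\Sm^t)$.

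We first consider the two ends. Apart from message $j$, the copies $V_0$ and $V_0'$ differ in at most $r-1$ messages. So $H(V_0'|V_0)\le(\Phi_0-d)+(r-1)d$. With~\eqref{eq:I},
\begin{equation}\label{eq:ends}
\Phi_0\ge I_0+\beta-(r-2)d,\qquad\Phi_n=d+f_1+\omega,
\end{equation}
where $\omega=H(C_j(V_0')|C_j(V_0),\Sm)$. Since $D_1(V_0)$ and $C_j(V_0')$ determine $V_0'$, we have $H(C_j(V_0')|V_0,\Sm)\ge\beta$. Also, the difference of the two outputs of user $j$ has entropy at most $L$. Therefore $\beta\le\omega\le L$, and $I(V_0;C_j(V_0')|C_j(V_0),\Sm)\le\omega-\beta$. The latter implies
\begin{equation}\label{eq:free}
H(Y_1^n(V_0)|G_n,\Sm)\ge u_1-(\omega-\beta).
\end{equation}

Now fix $t$, condition on $\Sm^{t-1}$, and omit terms $O(\log\log P)$. Put $E=\rnd{\Dm_t}$, $F=(G_{t-1},E)$ and $Y=Y_{j,t}(V_0)$. The products $\hv_{k,t}^\T\Dm_t$ are bounded for $k\in B\cup\{1\}$, so $(G_t,\Sm_t)$ determines $E$ up to $O(1)$ bits. Hence
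\begin{align}
\Phi_t-\Phi_{t-1}&\ge H(E,Y|G_{t-1},\Sm_t)-I(G_{t-1};\Sm_t)\notag\\
&=H(E|G_{t-1})+\bigl[H(Y|F,\Sm_t)+I(R_0;\Sm_t|F)\bigr]-I(R_0;\Sm_t).\label{eq:inc}
\end{align}

By Lemma~\ref{lem:proj}, applied to the single user $j$, the bracket is at least
\[
H(Y_{1,t}(V_0)|Y,F,\Sm_t)-\alpha\log P-I(R_0;\hv_{j,t}).
\]
By~\eqref{eq:free}, the brackets sum to at least $u_1-\omega+\beta-\alpha-\iota_j$.

For the first term of~\eqref{eq:inc} we use the other pair:
\[
H(E|G_{t-1})\ge H(E|R_j)\ge I(E,R_j;\Sm_t)-I(R_j;\Sm_t).
\]
Put $\Dm'=\xv_t(V_j)-\xv_t(V_j')$ and drop the index $t$. By~\eqref{eq:edges}, the following are bounded:
\begin{equation}\label{eq:list}
\hv_1^\T E,\qquad\hv_2^\T\Dm',\qquad\hv_j^\T(E-\Dm'),\qquad\hv_k^\T[E\ \ \Dm']\quad(k\in B).
\end{equation}
If a vector has bounded products with $m-1$ of the channels, then the vector and its product with any other channel have the same value of $\ell$, up to $O(\log\kappa_t)$. It follows that $E$, $\hv_2^\T E$, $\hv_j^\T E$, $\hv_j^\T\Dm'$, $\Dm'$ and $\hv_1^\T\Dm'$ all have $\ell$ equal to $\ell(\Dm)$, to this accuracy. Multiplying by $\hv_2^\T$ shows that $\ell(E-\Dm')\ge\ell(\Dm)-O(\log\kappa_t)$.

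The rows $\hv_1^\T,\hv_2^\T$ map the matrix $\bm M=[E\ \ \Dm']$ to a $2\times2$ matrix with bounded diagonal and with off-diagonal entries $\hv_1^\T\Dm'$ and $\hv_2^\T E$. Hence $\log\det(\Id+\bm M^\Herm\bm M)\ge2\ell(\Dm)-O(\log\kappa_t)$. Applying Lemma~\ref{lem:align} to each item of~\eqref{eq:list}, and using~\eqref{eq:super}, we get
\[
I(E,R_j;\Sm_t)\ge(2m-1)\bigl(\E\ell(\Dm_t)-\alpha\log P\bigr).
\]

Sum~\eqref{eq:inc} over $t$, and insert~\eqref{eq:ends} and $f_1=u_1-\alpha+\varepsilon_1$. The terms $I_0$ and $u_1$ cancel, leaving
\[
(r-1)d+\varepsilon_1+2\omega+I_j+\iota_j\ge2\beta+(2m-1)(L-\alpha).
\]
By \eqref{eq:I}, \eqref{eq:iota} and $\omega\le L$,
\[
\tfrac52rd-d+\varepsilon_1+\tfrac{5m-3}2\,\alpha\ \ge\ \tfrac72\beta+\tfrac{5m-7}2\,L\ \ge\ \tfrac52m\beta,
\]
where the last step uses $L\ge\beta$ and $m\ge2$. That is,
\[
d-\alpha\le\tfrac52\bigl(rd+(m-1)\alpha-m\beta\bigr)+\varepsilon_1 .
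\]
Together with~\eqref{eq:beta}, this is~\eqref{eq:goal}. \hfill$\blacksquare$

\end{document}
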